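\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mR}{\mathsf{R}}
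\newcommand{\mU}{\mathsf{U}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mW}{\mathsf{W}}
\newcommand{\mX}{\mathsf{X}}

\title{A short proof of the soliton theorem for the\\
spin non-chiral intermediate long-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berntson, Langmann, and Lenells that a
spin-pole ansatz with a background term, driven by two spin Calogero-Moser (sCM)
systems, solves the spin non-chiral intermediate long-wave (sncILW) equation.
The error made by the ansatz is a single meromorphic function. Its Laurent
expansion at a pole gives both the defect in the B\"acklund constraint at that
pole and the time derivative of this defect. Liouville's theorem then yields a
homogeneous linear differential equation for the defects, and the theorem follows.
The periodic (elliptic) and real-line (hyperbolic) cases are proved together, and
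the argument also applies to the spin Benjamin-Ono equation.
\end{abstract}

\section{Introduction}\label{sec:intro}

The spin non-chiral intermediate long-wave (sncILW) equation was introduced by
Berntson, Langmann, and Lenells in \cite{BLLspin}, where multi-soliton solutions
on the real line were obtained from the hyperbolic spin Calogero-Moser (sCM) system
of Gibbons and Hermsen \cite{GH}. This extends the pole method for the Benjamin-Ono
equation \cite{CLP} to matrix-valued fields. In \cite{BLL}, the same authors solved
the periodic problem by means of the elliptic sCM system \cite{KBBT} and a
time-dependent background. In this paper, we give a new and much shorter proof of
their main theorem \cite[Theorem~2.1]{BLL}.

Fix $\ell,\delta>0$, and let $\zeta(z)$ be the Weierstrass $\zeta$-function with
half-periods $(\ell,\ii\delta)$. Keeping the labels used in \cite{BLL}, we consider
the two cases
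\begin{equation}\label{eq:cases}
\begin{array}{llll}
\text{III (hyperbolic):}&
\alpha(z)\coloneqq\dfrac{\pi}{2\delta}\coth\dfrac{\pi z}{2\delta},&
\gamma_0\coloneqq0,& I\coloneqq\R,\\[3mm]
\text{IV (elliptic):}&
\alpha(z)\coloneqq\zeta(z)-\dfrac{\zeta(\ii\delta)}{\ii\delta}z,&
\gamma_0\coloneqq\dfrac{\pi}{2\ell\delta},& I\coloneqq[-\ell,\ell],
\end{array}
\end{equation}
and in both of them we set
\begin{equation}
V(z)\coloneqq-\alpha'(z),\qquad
\varkappa(z)\coloneqq\alpha(z)^2-V(z),\qquad
\zeta_1(z)\coloneqq\alpha(z)-\gamma_0z.
\end{equation}
In Case III, $\varkappa$ is constant. The classical properties of these functions
that we need are listed in Appendix~\ref{app:special}.

\subsection{The sncILW equation}

The unknowns are two $\C^{d\times d}$-valued functions $\mU(x,t)$ and $\mV(x,t)$,
and the equation is
\begin{equation}\label{eq:sncILW}
\begin{aligned}
\mU_t+\{\mU,\mU_x\}+T\mU_{xx}+\tT\mV_{xx}+\ii[\mU,T\mU_x+\tT\mV_x]&=0,\\
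\mV_t-\{\mV,\mV_x\}-T\mV_{xx}-\tT\mU_{xx}+\ii[\mV,T\mV_x+\tT\mU_x]&=0,
\end{aligned}
\end{equation}
where $[\cdot,\cdot]$ is the commutator, $\{\cdot,\cdot\}$ is the anti-commutator, and
\begin{equation}\label{eq:TT}
\begin{split}
(T\phi)(x)&\coloneqq\frac1\pi\pv\int_I\zeta_1(x'-x)\phi(x')\,\dd x',\\
(\tT\phi)(x)&\coloneqq\frac1\pi\int_I\zeta_1(x'-x+\ii\delta)\phi(x')\,\dd x'.
\end{split}
\end{equation}
Case III is the equation on the real line. Case IV is the periodic equation, for
which $\mU$ and $\mV$ must be $2\ell$-periodic in $x$.

\subsection{Main result and earlier work}

The theorem, stated in Section~\ref{sec:results}, says that the spin-pole ansatz
solves \eqref{eq:sncILW} if its poles and spins obey two sCM systems which are
linked at time $t=0$ by certain constraints. These constraints are a version of the
B\"acklund transformation of Gibbons, Hermsen, and Wojciechowski \cite{GHW}. The
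difficulty is to show that they persist in time.

The proof in \cite{BLL}, which is the only earlier one known to us, consists of three
calculations with multiple sums. The first reduces \eqref{eq:sncILW} to an
overdetermined first-order system, the second shows that this system is consistent,
and the third shows that it implies the second-order sCM equations. An argument with
maximal solutions then identifies the two flows. The details are given in
Case IV; for Case III, \cite{BLL} refers to an adaptation of \cite{BLLspin}.

We work with the given sCM flow throughout, and we do not expand the equation into
sums over poles. We show that the error made by the ansatz is described by one
meromorphic function $\mR(z,t)$, and we use this function twice.
\begin{enumerate}
\item[(a)] At each pole, the principal part of $\mR$ is given by the defect in the
corresponding constraint. By Liouville's theorem, $\mR$ is therefore a linear
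function of the defects.
\item[(b)] The \emph{next} term of the same Laurent expansion, the constant term,
gives the time derivative of that defect.
\end{enumerate}
Hence the defects obey a homogeneous linear system. They vanish initially, so they
vanish at all times, and so does $\mR$. Observation (b) is what removes the long
calculations. The elliptic addition formula is used only once, to compute the
constant in Liouville's theorem.

Several ingredients come from earlier work. The idea of propagating the constraints
by a linear system for their defects is due to Berntson \cite{B}, who obtained such
a system by direct differentiation in the non-elliptic cases. It is also used in
\cite[Appendix~B]{BLL}, as is the Hermitian conjugation symmetry below.
Lemma~\ref{lem:S} is a variant of an eigenfunction property from \cite{BLLnc}. The
function $\mR$ measures the failure of a Darboux intertwining relation
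(Remark~\ref{rem:darboux}), and pole expansions of the operators in that relation are
the method of Krichever, Babelon, Billey, and Talon \cite{KBBT} and of Zabrodin
\cite{Z}. For the related link between scalar Benjamin-Ono equations and the modified
KP hierarchy, see \cite{ABW}. Our proof does not rely on any result of these papers.

\subsection{Plan of the paper}

Section~\ref{sec:results} states the theorem. Section~\ref{sec:local} removes the
integral operators and introduces $\mR$. Section~\ref{sec:BT} proves (a) and (b), and
Section~\ref{sec:proof} deduces the theorem.

\subsection{Notation}

Kets $|e\rangle$ are column vectors and bras $\langle f|$ are row vectors, each with
$d$ complex entries. We write $*$ for complex conjugation and $\dag$ for Hermitian
conjugation, and we identify scalars with multiples of the identity matrix. A dot is a
time derivative, and a prime is a derivative in the complex variable. The constant
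term in the Laurent expansion of $\mX(z)$ at $z=w$ is denoted by $\ct_w\mX$. In a sum
$\sum_{k\neq j}$, the index $j$ is fixed; in $\sum_{j,k:\,j\neq k}$, both indices vary.

\section{Results}\label{sec:results}

Let $N,M\in\Z_{\geq0}$. Consider time-dependent variables
$\{a_j,|e_j\rangle,\langle f_j|\}_{j=1}^N$ and
$\{b_j,|g_j\rangle,\langle h_j|\}_{j=1}^M$, with $a_j,b_j\in\C$, together with a
background $\mM(t)\in\C^{d\times d}$. Put
\begin{equation}
\mP_j\coloneqq|e_j\rangle\langle f_j|,\qquad
\mQ_j\coloneqq|g_j\rangle\langle h_j|,\qquad
\mP\coloneqq\sum_{j=1}^N\mP_j,\qquad
\mQ\coloneqq\sum_{j=1}^M\mQ_j.
\end{equation}
The sCM equations for the first set of variables are
\begin{equation}\label{eq:sCM}
\begin{gathered}
\ddot a_j=-4\sum_{k\neq j}\langle f_j|\mP_k|e_j\rangle V'(a_j-a_k),\\
|\dot e_j\rangle=2\ii\sum_{k\neq j}\mP_k|e_j\rangle V(a_j-a_k),\qquad
\langle\dot f_j|=-2\ii\sum_{k\neq j}\langle f_j|\mP_kV(a_j-a_k),
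\end{gathered}
\end{equation}
and those for the second set are obtained by replacing $(a,e,f,\mP)$ with
$(b,g,h,\mQ)$. The equation for the background is
\begin{equation}\label{eq:Mdot}
\dot\mM=-\frac12\sum_{j,k:\,j\neq k}[\mP_j,\mP_k]\varkappa'(a_j-a_k)
+\frac12\sum_{j,k:\,j\neq k}[\mQ_j,\mQ_k]\varkappa'(b_j-b_k),
\end{equation}
which reads $\dot\mM=0$ in Case III. The spin-pole ansatz is
\begin{equation}\label{eq:ansatz}
\mU=\ee^{\ii\mK t}\mU_0\ee^{-\ii\mK t},\qquad
\mV=\ee^{\ii\mK t}\mV_0\ee^{-\ii\mK t},\qquad
\mK\coloneqq\gamma_0(\mP+\mQ),
\end{equation}
with
\begin{equation}\label{eq:ansatz0}
\begin{split}
\mU_0&=\phantom{-}\mM+\ii\sum_{j=1}^N\mP_j\alpha(x-a_j-\ii\delta/2)
-\ii\sum_{j=1}^M\mQ_j\alpha(x-b_j+\ii\delta/2),\\
\mV_0&=-\mM-\ii\sum_{j=1}^N\mP_j\alpha(x-a_j+\ii\delta/2)
+\ii\sum_{j=1}^M\mQ_j\alpha(x-b_j-\ii\delta/2).
\end{split}
\end{equation}

\begin{theorem}[Berntson, Langmann, and Lenells \cite{BLL}]\label{thm:main}
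In Case III or IV, let $0<\tau\leq\infty$ and assume the following.
\begin{enumerate}
\item[(i)] On $[0,\tau)$, both sets of variables satisfy the sCM equations, and $\mM$
satisfies \eqref{eq:Mdot}.
\item[(ii)] On $[0,\tau)$, we have $-3\delta/2<\im a_j<-\delta/2$ and
$\delta/2<\im b_j<3\delta/2$ for all $j$, as well as $a_j\neq a_k$ and $b_j\neq b_k$
for $j\neq k$ (modulo $2\ell$ in Case IV).
\item[(iii)] At $t=0$, we have $\langle f_j|e_j\rangle=1$ and
$\langle h_j|g_j\rangle=1$ for all $j$. In Case IV, also $\mP=\mQ$ at $t=0$ (so that
$N=M$, by taking traces).
\item[(iv)] At $t=0$ and for all $j$,
\begin{equation}\label{eq:BT}
\begin{split}
\dot a_j\langle f_j|&=2\langle f_j|\Big(\mM+\ii\sum_{k\neq j}\mP_k\alpha(a_j-a_k)
-\ii\sum_{k=1}^M\mQ_k\alpha(a_j-b_k+\ii\delta)\Big),\\
\dot b_j|g_j\rangle&=2\Big(\mM-\ii\sum_{k\neq j}\mQ_k\alpha(b_j-b_k)
+\ii\sum_{k=1}^N\mP_k\alpha(b_j-a_k+\ii\delta)\Big)|g_j\rangle.
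\end{split}
\end{equation}
\end{enumerate}
Then $\mP$ and $\mQ$ are constant, \eqref{eq:BT} holds throughout $[0,\tau)$, and
\eqref{eq:ansatz}--\eqref{eq:ansatz0} solves the sncILW equation \eqref{eq:sncILW} on
$[0,\tau)$. In Case IV, this solution is $2\ell$-periodic.
\end{theorem}

We make two remarks on the statement.
\begin{enumerate}
\item No Hermiticity is assumed, and $N$ and $M$ are unrelated in Case III. The
Hermitian solutions of \cite{BLL} are the special case $N=M$, $b_j=a_j^*$,
$\mQ_j=\mP_j^\dag$, $\mM=\mM^\dag$.
\item The proof also shows that, given (i)--(iii), condition (iv) is necessary for
the ansatz to be a solution. This follows from Proposition~\ref{prop:local} and
Lemma~\ref{lem:laurent}.
\end{enumerate}

\section{From the sncILW equation to a local equation}\label{sec:local}

In this section and the next, we assume (i)--(iii), but not (iv).

The spin equations in \eqref{eq:sCM} give
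\begin{equation}\label{eq:Pdot}
\frac{\dd}{\dd t}\langle f_j|e_j\rangle=0,\qquad
\dot\mP_j=-2\ii\sum_{k\neq j}[\mP_j,\mP_k]V(a_j-a_k).
\end{equation}
Thus $\langle f_j|e_j\rangle=1$, $\langle f_j|\mP_j=\langle f_j|$, and
$\mP_j^2=\mP_j$ at all times. Since $V$ is even, $\dot\mP=0$. The same holds for the
second set of variables. In both cases, therefore, $\mK$ is constant and
$\mK=2\gamma_0\mP=2\gamma_0\mQ$.

Let $p_j\coloneqq a_j+\ii\delta/2$ and $q_j\coloneqq b_j-\ii\delta/2$. By (ii),
$-\delta<\im p_j<0<\im q_j<\delta$, and these $N+M$ points are distinct modulo the
periods of $V$. For $z\in\C$, define
\begin{equation}\label{eq:ABW}
\mA\coloneqq\ii\sum_{j=1}^N\mP_j\alpha(z-p_j),\qquad
\mB\coloneqq-\ii\sum_{j=1}^M\mQ_j\alpha(z-q_j),\qquad
\mW\coloneqq\mM+\mA+\mB.
\end{equation}
These functions are $2\ii\delta$-periodic. Writing
$\tilde\mX(z)\coloneqq\mX(z+\ii\delta)$, we have $\mU_0=\mW$ and $\mV_0=-\tilde\mW$
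on the real axis. In Case IV, $\mA'$ and $\mB'$ are elliptic, and so is $\mW$, by
\eqref{eq:quasi} and $\mP=\mQ$. In particular, $\mU$ and $\mV$ are $2\ell$-periodic.
The function on which the proof rests is
\begin{equation}\label{eq:R}
\mR\coloneqq\mW_t+\ii(\mA-\mB)''+2\mA'\mW+2\mW\mB'.
\end{equation}

\begin{proposition}\label{prop:local}
For the ansatz \eqref{eq:ansatz}, the two left-hand sides in \eqref{eq:sncILW} are
$\ee^{\ii\mK t}\mR(x,t)\ee^{-\ii\mK t}$ and
$-\ee^{\ii\mK t}\mR(x+\ii\delta,t)\ee^{-\ii\mK t}$, respectively.
\end{proposition}

To prove this, we evaluate the integral operators by Cauchy's theorem.

\begin{lemma}\label{lem:S}
Let $\phi$ be meromorphic and $2\ii\delta$-periodic. Assume that $\phi$ decays
exponentially as $\re z\to\pm\infty$ in Case III, and that it is $2\ell$-periodic in
Case IV. Then $S\phi\coloneqq T\phi-\tT\tilde\phi$ is given on $\R$ by
\begin{equation}
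S\phi=\begin{cases}
\ii\phi&\text{if $\phi$ has no poles in $0\leq\im z\leq\delta$},\\[1mm]
-\ii\phi+\dfrac{2\ii\delta\gamma_0}{\pi}\displaystyle\int_I\phi\,\dd x
&\text{if $\phi$ has no poles in $-\delta\leq\im z\leq0$}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Integrate $\zeta_1(z-x)\phi(z)$ around the pole-free strip of $\phi$, over one period
centered at $x$ in Case IV. The vertical sides do not contribute, by decay or by
periodicity. The only singularity is the simple pole $z=x$ on the boundary, with
residue $\phi(x)$. With the upper sign for the upper strip, we obtain
\[
(T\phi)(x)-\frac1\pi\int_I\zeta_1(x'-x\pm\ii\delta)\phi(x'\pm\ii\delta)\,\dd x'
=\pm\ii\phi(x).
\]
The upper sign is the first claim. For the second, insert
$\phi(x'-\ii\delta)=\tilde\phi(x')$ and
$\zeta_1(z-\ii\delta)=\zeta_1(z+\ii\delta)+2\ii\delta\gamma_0$, and note that
$\int_I\phi(x'-\ii\delta)\,\dd x'=\int_I\phi\,\dd x$ by Cauchy's theorem.
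\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The functions $\mA$ and $\tilde\mB$ have no poles in the upper strip, and $\mB$ and
$\tilde\mA$ have none in the lower strip. By \eqref{eq:quasi},
$\int_I\mB'\,\dd x=-\ii\pi\mQ/\delta$ and $\int_I\tilde\mA'\,\dd x=\ii\pi\mP/\delta$,
while the second derivatives integrate to zero. Lemma~\ref{lem:S} and
$\mK=2\gamma_0\mP=2\gamma_0\mQ$ give
\begin{align*}
T\mU_{0,x}+\tT\mV_{0,x}&=S\mW'=\ii(\mA-\mB)'+\mK,&
T\mU_{0,xx}+\tT\mV_{0,xx}&=\ii(\mA-\mB)'',\\
T\mV_{0,x}+\tT\mU_{0,x}&=-S\tilde\mW'=\ii(\tilde\mA-\tilde\mB)'+\mK,&
T\mV_{0,xx}+\tT\mU_{0,xx}&=\ii(\tilde\mA-\tilde\mB)''.
\end{align*}
Up to conjugation by $\ee^{\ii\mK t}$, the first left-hand side in \eqref{eq:sncILW}
is therefore
\[
\mW_t+\ii[\mK,\mW]+\{\mW,\mW'\}+\ii(\mA-\mB)''+\ii[\mW,\ii(\mA-\mB)'+\mK].
\]
The second is minus this expression, evaluated at $x+\ii\delta$. The terms containing
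$\mK$ cancel, and $\{\mW,\mA'+\mB'\}-[\mW,\mA'-\mB']=2\mA'\mW+2\mW\mB'$, so the
expression equals $\mR$.
\end{proof}

\begin{remark}\label{rem:darboux}
Although we do not need it, the form of \eqref{eq:R} is explained by the identity
\[
(\partial_t+\ii\partial_z^2+2\mA')(\partial_z+\ii\mW)
-(\partial_z+\ii\mW)(\partial_t+\ii\partial_z^2-2\mB')=\ii\mR.
\]
Thus $\mR=0$ says that $\partial_z+\ii\mW$ intertwines the matrix Schr\"odinger
operators associated in \cite{KBBT} with the two sCM systems.
\end{remark}

\section{B\"acklund transformation}\label{sec:BT}

Since $\alpha$ is odd and $2\ii\delta$-periodic, the two matrices in parentheses in
\eqref{eq:BT} are $\ct_{p_j}\mW$ and $\ct_{q_j}\mW$. So \eqref{eq:BT} is the
vanishing of the \emph{defects}
\begin{equation}\label{eq:defects}
\langle F_j|\coloneqq\langle f_j|\big(2\ct_{p_j}\mW-\dot a_j\big),\qquad
|E_j\rangle\coloneqq\big(2\ct_{q_j}\mW-\dot b_j\big)|g_j\rangle.
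\end{equation}

A symmetry will let us treat only the poles $p_j$. Take
$(b_j^*,\langle h_j|^\dag,|g_j\rangle^\dag)$ as the first set of variables,
$(a_j^*,\langle f_j|^\dag,|e_j\rangle^\dag)$ as the second, and $\mM^\dag$ as the
background. Because $\alpha(z^*)=\alpha(z)^*$, these data again satisfy (i)--(iii).
With $\mX^\sharp(z)\coloneqq\mX(z^*)^\dag$, the effect of this change is
\begin{equation}\label{eq:symmetry}
(\mA,\mB,\mW,\mR,p_j,\langle F_j|)\longmapsto
(\mB^\sharp,\mA^\sharp,\mW^\sharp,\mR^\sharp,q_j^*,|E_j\rangle^\dag).
\end{equation}

The first lemma is local. Let $c\in\R$ be defined by $\alpha(y)=1/y+cy+O(y^3)$.

\begin{lemma}\label{lem:laurent}
The principal parts of $\mR$ at $p_j$ and at $q_j$ are
$-\ii|e_j\rangle\langle F_j|/(z-p_j)^2$ and $\ii|E_j\rangle\langle h_j|/(z-q_j)^2$,
respectively. Moreover,
\begin{equation}\label{eq:FEdot}
\begin{split}
\langle\dot F_j|&=2\langle f_j|\ct_{p_j}\mR-2\langle F_j|\big(\mB'(p_j)+\ii c\big),\\
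|\dot E_j\rangle&=2(\ct_{q_j}\mR)|g_j\rangle-2\big(\mA'(q_j)-\ii c\big)|E_j\rangle.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:symmetry}, it is enough to consider $p_j$. Put $y=z-p_j$, and let
$\mA_n,\mB_n,\mW_n$ be the coefficients of $y^n$ in the Laurent expansions of
$\mA,\mB,\mW$. The polar part of $\mA$ is $\ii\mP_j/y$, the function $\mB$ is regular,
and $\mW_n=\mA_n+\mB_n$ for $n\geq1$. From \eqref{eq:ABW},
\[
\mA_1=\ii c\mP_j-\ii\sum_{k\neq j}\mP_kV(a_j-a_k),\qquad
\mA_2=-\frac{\ii}{2}\sum_{k\neq j}\mP_kV'(a_j-a_k).
\]
The sCM equations \eqref{eq:sCM} therefore take the local form
\begin{equation}\label{eq:sCMlocal}
\ddot a_j=-8\ii\langle f_j|\mA_2|e_j\rangle,\qquad
|\dot e_j\rangle=-2(\mA_1-\ii c)|e_j\rangle,\qquad
\langle\dot f_j|=2\langle f_j|(\mA_1-\ii c).
\end{equation}
Using $\dot y=-\dot a_j$ and $\mP_j^2=\mP_j$, we expand the four terms of $\mR$ up to
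$O(y)$:
\begin{align*}
\mW_t&=\frac{\ii\dot a_j\mP_j}{y^2}+\frac{\ii\dot\mP_j}{y}+\dot\mW_0-\dot a_j\mW_1,\\
\ii(\mA-\mB)''&=-\frac{2\mP_j}{y^3}+2\ii(\mA_2-\mB_2),\\
2\mA'\mW&=\frac{2\mP_j}{y^3}-\frac{2\ii\mP_j\mW_0}{y^2}
+\frac{2\ii(\mA_1\mP_j-\mP_j\mW_1)}{y}
+2\mA_1\mW_0+4\ii\mA_2\mP_j-2\ii\mP_j\mW_2,\\
2\mW\mB'&=\frac{2\ii\mP_j\mB_1}{y}+2\mW_0\mB_1+4\ii\mP_j\mB_2.
\end{align*}
Let $\mX\coloneqq2\mW_0-\dot a_j$, so that $\langle F_j|=\langle f_j|\mX$. In the sum
of the four lines, the triple poles cancel. The coefficient of $y^{-2}$ is
$-\ii\mP_j\mX=-\ii|e_j\rangle\langle F_j|$. The residue is
$\ii(\dot\mP_j+2[\mA_1,\mP_j])$, which is zero by \eqref{eq:sCMlocal}. The constant
term is
\[
\ct_{p_j}\mR=\dot\mW_0+4\ii\mA_2\mP_j+\mA_1\mX+\mX\mB_1
+2\ii(1-\mP_j)(\mA_2-\mB_2).
\]
Multiply this from the left by $2\langle f_j|$. The last term drops out. By the first
equation in \eqref{eq:sCMlocal}, the first two terms give
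$\langle f_j|(2\dot\mW_0-\ddot a_j)=\langle f_j|\dot\mX$. By the third equation,
$2\langle f_j|\mA_1\mX=\langle\dot f_j|\mX+2\ii c\langle F_j|$. Hence
\[
2\langle f_j|\ct_{p_j}\mR=\langle\dot F_j|+2\langle F_j|(\mB_1+\ii c),
\]
which is the first line of \eqref{eq:FEdot}.
\end{proof}

The second lemma is global, and it is here that the equation for the background enters.

\begin{lemma}\label{lem:liouville}
For all $t\in[0,\tau)$,
\begin{equation}\label{eq:Rformula}
\mR=-\ii\sum_{j=1}^N|e_j\rangle\langle F_j|V(z-p_j)
+\ii\sum_{j=1}^M|E_j\rangle\langle h_j|V(z-q_j).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Both sides have the periods of $V$, so by Lemma~\ref{lem:laurent} their
difference is entire. In Case III, it tends to
$\dot\mM\pm\ii\pi(\dot\mP-\dot\mQ)/(2\delta)=0$ as $\re z\to\pm\infty$, and it
vanishes by Liouville's theorem.

In Case IV, the difference is elliptic and hence constant. To find this constant, we
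take the mean
\[
\mu(\mX)\coloneqq\frac1{2\delta}\int_{-\delta}^{\delta}\mX(x_0+\ii s)\,\dd s
\]
along a vertical line $\re z=x_0$ that avoids the poles. The derivative of a
$2\ii\delta$-periodic function has mean zero. This applies to the translates of $V$,
$V'$, and $\alpha V$, and hence to the right-hand side of \eqref{eq:Rformula}. It
remains to show that $\mu(\mR)=0$. We have
\begin{equation}\label{eq:split}
\mR=\dot\mM+(\mA_t+2\mA'\mA)+(\mB_t+2\mB\mB')
+\big(\ii(\mA-\mB)'+2\mA\mM+2\mM\mB+2\mA\mB\big)',
\end{equation}
and the last term has mean zero.

Write $\alpha_j=\alpha(z-p_j)$, $V_j=V(z-p_j)$, and $m_j=\mu(\alpha_j)$. For
$j\neq k$, take the mean of the addition formula \eqref{eq:addition} with $u=z-p_j$
and $v=a_j-a_k$. Since $\varkappa'=-2\alpha V-V'$, the result is
\[
2\mu(V_j\alpha_k)=2(m_k-m_j)V(a_j-a_k)+\varkappa'(a_j-a_k).
\]
Now $2\mA'\mA=2\sum_{j,k}\mP_j\mP_kV_j\alpha_k$, and the terms with $j=k$ have mean
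zero. As $V$ is even and $\varkappa'$ is odd,
\[
\mu(2\mA'\mA)=\sum_{j,k:\,j\neq k}[\mP_j,\mP_k]
\Big(-2m_jV(a_j-a_k)+\frac12\varkappa'(a_j-a_k)\Big).
\]
By \eqref{eq:Pdot}, the terms containing $m_j$ cancel against
$\mu(\mA_t)=\ii\sum_jm_j\dot\mP_j$. This proves the first of the identities
\begin{align*}
\mu(\mA_t+2\mA'\mA)&=\phantom{-}\frac12\sum_{j,k:\,j\neq k}
[\mP_j,\mP_k]\varkappa'(a_j-a_k),\\
\mu(\mB_t+2\mB\mB')&=-\frac12\sum_{j,k:\,j\neq k}
[\mQ_j,\mQ_k]\varkappa'(b_j-b_k).
\end{align*}
The second follows from \eqref{eq:symmetry} and $\mu(\mX^\sharp)=\mu(\mX)^\dag$. By
\eqref{eq:Mdot}, the two right-hand sides add up to $-\dot\mM$, so \eqref{eq:split}
gives $\mu(\mR)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constancy of $\mP$ and $\mQ$ and the periodicity in Case IV were shown in
Section~\ref{sec:local}. Insert \eqref{eq:Rformula} into \eqref{eq:FEdot}. Since
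$V(y)=y^{-2}-c+O(y^2)$, the terms containing $c$ cancel, and we obtain
\begin{align*}
\langle\dot F_j|&=-2\ii\sum_{k\neq j}\langle f_j|e_k\rangle\langle F_k|V(p_j-p_k)
+2\ii\sum_{k=1}^M\big(\langle f_j|E_k\rangle\langle h_k|-\langle F_j|\mQ_k\big)
V(p_j-q_k),\\
|\dot E_j\rangle&=\phantom{-}2\ii\sum_{k\neq j}|E_k\rangle\langle h_k|g_j\rangle
V(q_j-q_k)
-2\ii\sum_{k=1}^N\big(|e_k\rangle\langle F_k|g_j\rangle-\mP_k|E_j\rangle\big)
V(q_j-p_k).
\end{align*}
This is a homogeneous linear system for the defects, and by (ii) its coefficients are
continuous on $[0,\tau)$. By (iv), the defects vanish at $t=0$. They therefore vanish
on $[0,\tau)$, which is \eqref{eq:BT}. Lemma~\ref{lem:liouville} now gives $\mR=0$,
and Proposition~\ref{prop:local} gives \eqref{eq:sncILW}.
\end{proof}

\begin{remark}[The spin Benjamin-Ono equation]
The same proof applies to
\[
\mU_t+\{\mU,\mU_x\}+H\mU_{xx}+\ii[\mU,H\mU_x]=0,
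\]
where $H$ is the Hilbert transform on the line or on the circle
(cf.\ \cite[Theorem~2.2]{BLL}). Take $\alpha(z)=1/z$ or
$\alpha(z)=(\pi/2\ell)\cot(\pi z/2\ell)$, respectively, and let $p_j=a_j$, $q_j=b_j$,
$\dot\mM=0$, and $\mU=\mW$. Set $\delta=0$ in \eqref{eq:BT}, drop the condition
$\mP=\mQ$, and replace the strips in (ii) by $\im a_j<0<\im b_j$. Then $H$ multiplies
the derivatives of $\mA$ by $\ii$ and those of $\mB$ by $-\ii$, so the left-hand side
of the equation is $\mR$. Lemma~\ref{lem:laurent} is unchanged, and
Lemma~\ref{lem:liouville} follows as in Case III because $\mR\to0$ as $z\to\infty$ or
$\im z\to\pm\infty$, respectively. The half-plane condition has to be imposed on all
of $[0,\tau)$: for $d=N=1$, $M=0$, and $\mM=\ii$, the pole $a_1(t)=a_1(0)+2\ii t$
reaches the real axis.
\end{remark}

\appendix
\section{Special functions}\label{app:special}

The following facts are elementary in Case III and classical in Case IV
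\cite[\S23.2]{DLMF}. The function $\alpha$ is odd and $2\ii\delta$-periodic, and it
satisfies $\alpha(z^*)=\alpha(z)^*$. Its poles are simple with residue $1$. They form
the group of periods of $V$, which is $2\ii\delta\Z$ in Case III and
$2\ell\Z+2\ii\delta\Z$ in Case IV. Moreover,
\begin{equation}\label{eq:quasi}
\lim_{\re z\to\pm\infty}\alpha(z)=\pm\frac{\pi}{2\delta}\quad\text{(Case III)},\qquad
\alpha(z+2\ell)=\alpha(z)+\frac{\pi}{\delta}\quad\text{(Case IV)}.
\end{equation}
In Case III, the convergence is uniform and exponentially fast, and all derivatives of
$\alpha$ decay exponentially. In Case IV, \eqref{eq:quasi} is Legendre's relation; it
shows that $\zeta_1(z)=\zeta(z)-\zeta(\ell)z/\ell$ is $2\ell$-periodic.

Finally, the addition theorem \cite[\S23.10(i)]{DLMF},
\[
\zeta(u+v)-\zeta(u)-\zeta(v)
=\frac12\,\frac{\zeta''(u)-\zeta''(v)}{\zeta'(u)-\zeta'(v)},
\]
is unaffected by adding a multiple of $z$ to $\zeta(z)$. In Case IV, it thus reads
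\begin{equation}\label{eq:addition}
2\big(\alpha(u+v)-\alpha(u)-\alpha(v)\big)\big(V(u)-V(v)\big)=V'(u)-V'(v).
\end{equation}

\end{document}
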